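\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{NN}[thm]{}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}

\title{Crossed products by amenable actions of non-amenable groups on spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable non-amenable group acting minimally and amenably on a compact metric space $X$ of any dimension. We show that the action has dynamical comparison if and only if each non-trivial element of $G$ admits a proper colouring of $X$ away from an arbitrarily thin closed set. This holds if the action has a free factor of finite covering dimension, which need not be amenable. It also holds if the action is not an almost one-to-one extension of a non-free action. When $G$ contains a non-abelian free group, a topologically free Cantor factor suffices. In these three cases the crossed product is a Kirchberg algebra in the UCT class, and so is determined by its $K$-theory.
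\end{abstract}

\section{Introduction}

Lin \cite{Lin} proved that the Elliott invariant classifies crossed products by minimal homeomorphisms of infinite compact metric spaces of finite dimension, and more generally by those of mean dimension zero. For actions of $\Z$ some such hypothesis is necessary. This was first shown by Giol and Kerr \cite{GK}, and it is now known that the radius of comparison of the crossed product is half the mean dimension \cite{OAI}. For general amenable groups, Glasner and Liu \cite{GlL} recently proved dynamical comparison for all actions on zero-dimensional spaces.

Now let $G$ be a countable non-amenable group acting minimally on a compact metric space $X$. The reduced crossed product is nuclear exactly when the action is amenable, and in that case there is no invariant probability measure. It is expected that classification then needs no restriction on the dimension of $X$. Precisely, Gardella, Geffen, Kranz and Naryshkin conjectured that every such action has dynamical comparison \cite[Conjecture D]{GGKN}. For free actions this is the non-amenable case of Problem XXXIII of \cite{STW}, and its consequence for the crossed product is Problem XXXII(2) there. The conjecture was proved in \cite{GGKN} for groups with paradoxical towers, a class which contains the acylindrically hyperbolic groups. Elek and Tim\'ar \cite{ET} proved it for all non-amenable groups when the action is free and $X$ is the Cantor set. Comparison can fail for minimal actions that are not amenable \cite{BP}.

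The first of these results restricts the group and the second restricts the space. In cases (1) and (2) of the following theorem both are arbitrary.

\begin{thm}\label{MTA}
Let $G$ be a countable non-amenable group acting minimally and amenably on a compact metric space $X$. Suppose that one of the following holds:

{\rm (1)} the action has a free factor of finite covering dimension;

{\rm (2)} the action is not an almost one-to-one extension of a non-free action;

{\rm (3)} $G$ contains a non-abelian free group and the action has a topologically free factor on the Cantor set.

Then the action has dynamical comparison, and $C(X)\rtimes G$ is a unital Kirchberg algebra in the UCT class. Two such crossed products $A$ and $B$ are isomorphic if and only if
$$(K_0(A),[1_A],K_1(A))\cong (K_0(B),[1_B],K_1(B)).$$
\end{thm}

The factors in (1) and (3) are not assumed to be amenable. They may carry invariant measures, as an odometer does. Then no paradoxical decomposition can be pulled back from the factor, and the theorem of \cite{ET} does not apply to it.

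Cases (1) and (2) come from a criterion which is both necessary and sufficient. Call the action \emph{thinly free} if, for each $s\in G\setminus\{e\}$, one can colour $X$ continuously with finitely many colours so that $x$ and $sx$ always differ, after removing a closed set which is subequivalent to any prescribed non-empty open set (see \ref{Dthin}).

\begin{thm}\label{MTB}
A minimal amenable action of a countable non-amenable group on a compact metric space has dynamical comparison if and only if it is thinly free.
\end{thm}

In particular, the conjecture always holds after an auxiliary action is added.

\begin{cor}\label{MCC}
Let $G$ be a countable non-amenable group. Suppose that $G$ acts amenably on a compact metric space $X_1$ and freely on a compact metric space $X_2$ of finite covering dimension. Then every minimal subsystem of $X_1\times X_2$ has dynamical comparison, and its crossed product is a Kirchberg algebra in the UCT class.
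\end{cor}

We do not settle the conjecture in full. The free actions that Theorem \ref{MTA} leaves open are almost one-to-one extensions of non-free actions, and have no free factor of finite dimension.

The proof compares two ways of measuring a graph without short cycles whose vertices lie in a small set $Q$. If the action is amenable, the edges of such a graph are subequivalent to six copies of $Q$, however many edges there are. On the other hand, a free zero-dimensional action of a non-amenable group carries such a graph whose edge set is large for all of its invariant measures at once. The graph is built on the zero-dimensional space, and amenability is used only on $X$. A colouring argument then replaces the zero-dimensional space by $X$ itself, up to a thin set.

Several steps follow known patterns. Making a fractional matching acyclic and then rounding it along the resulting forest is the argument of Lenstra, Shmoys and Tardos \cite{LST}. The tension between amenability and large girth was observed by Willett \cite{Wi}. Comparison in dimension zero is due to \cite{GlL} and \cite{ET}, and we claim no novelty for Lemmas \ref{Lorient}--\ref{Lcycle} beyond allowing amenability to be supplied by a second space. The graphs in Lemma \ref{Llarge} are a deterministic form of the random forests obtained from percolation at small spectral radius \cite{BS,PS,GaL}, and the randomness is removed by the method of conditional expectations \cite{ES}. Thin sets were studied by Buck \cite{Bu}, and our use of staggered thresholds is in the spirit of Lindenstrauss \cite{Li}.

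Section 2 fixes notation and records the basic properties of subequivalence. Section 3 treats the product of $X$ with a zero-dimensional space. Section 4 is about colourings. The results stated above are proved in Section 5.

\section{Preliminaries}

\begin{df}
All groups are countable and all spaces are non-empty, compact and metrizable. A factor map between minimal systems is \emph{almost one-to-one} if at least one of its fibres is a single point. A minimal action is topologically free if and only if some point has trivial stabilizer. We write $M_G(Y)$ for the set, possibly empty, of invariant Borel probability measures on a $G$-space $Y$.
\end{df}

\begin{df}\label{Dam}
An action of $G$ on $X$ is \emph{amenable} if, for every finite $F\subset G$ and every $\ep>0$, there are a finite set $T\subset G$ and a continuous map $x\mapsto m_x$ from $X$ to the probability measures supported on $T$ such that
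$$\sum_{h\in G}|m_{gx}(gh)-m_x(h)|<\ep\qquad\text{for all } x\in X \text{ and } g\in F$$
(see \cite[Section 4.3]{BO}). Amenability passes to extensions and to closed invariant subsets. If $G$ is non-amenable and the action is amenable, then $M_G(X)=\emptyset$.
\end{df}

\begin{df}
Let $a,b:X\to\{0,1,2,\dots\}$ be bounded functions. We write $a\prec b$ if there are open sets $O_1,\dots,O_k$ and elements $g_1,\dots,g_k\in G$ with
$$a\le\sum_i 1_{O_i}\qquad\text{and}\qquad \sum_i 1_{g_iO_i}\le b.$$
Sets are identified with their indicator functions, so $nU$ means $n1_U$. For a closed set $A$ and an open set $B$, the relation $A\prec B$ is the subequivalence of \cite{Ke}. When $M_G(X)=\emptyset$, the action has \emph{dynamical comparison} if $X\prec V$ for every non-empty open set $V$.

The relation $\prec$ is additive. It is preserved when $a$ is translated or decreased and when $b$ is increased. Also $b\prec b$ if $b$ is lower semicontinuous.
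\end{df}

\begin{lem}\label{Lbasic}
Let $a,b,c$ be bounded functions from $X$ to $\{0,1,2,\dots\}$.

{\rm (1)} If $a$ is upper semicontinuous and $a\le\sum_i1_{O_i}$ for finitely many open sets $O_i$, then there are closed sets $C_i\subset O_i$ with $a\le\sum_i1_{C_i}$.

{\rm (2)} If $b$ is lower semicontinuous and finitely many closed sets $C_i$ satisfy $a\le\sum_i1_{C_i}$ and $\sum_i1_{g_iC_i}\le b$, then $a\prec b$.

{\rm (3)} If $a$ is upper semicontinuous, $a\prec b$ and $2b\prec c$, then $a\prec c$.
\end{lem}

\begin{proof}
For (1), write $O_i$ as an increasing union of open sets $O_i^n$ whose closures lie in $O_i$. The sets $\{a\le\sum_i1_{O_i^n}\}$ are open and increase to $X$, so one of them is $X$. Part (2) is proved in the same way, using closed neighbourhoods that decrease to $C_i$.

For (3), let $(O_i,g_i)$ implement $a\prec b$ and let $(Q_j,h_j)$ implement $2b\prec c$. Take $C_i\subset O_i$ as in (1). Choose continuous functions $p_i:X\to[0,1]$ that equal $1$ on $g_iC_i$ and have support in $g_iO_i$. We have $2\sum_i1_{\operatorname{supp}p_i}\le\sum_j1_{Q_j}$. By (1), there are continuous functions $q_j:X\to[0,1]$, supported in $Q_j$, with $2\sum_ip_i\le\sum_jq_j$. Put $P_i=2\sum_{i'<i}p_{i'}$ and $S_j=\sum_{j'<j}q_{j'}$, and define
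$$R_{ij}=\{x: q_j(x)>0 \text{ and } P_i(x)<S_j(x)<P_i(x)+2p_i(x)\}.$$
For fixed $j$ these are disjoint open subsets of $Q_j$. If $x\in g_iC_i$, then $S_j(x)\le P_i(x)+1<S_j(x)+q_j(x)$ for some $j$, and hence $x\in R_{ij}$. So the sets $g_i^{-1}R_{ij}$ and the elements $h_jg_i$ implement $a\prec c$.
\end{proof}

\begin{lem}\label{Lpack}
Let a non-amenable group $G$ act minimally and amenably on $X$. For every non-empty open set $V$ and every $n\ge1$, there is a non-empty open set $U$ with $nU\prec V$.
\end{lem}

\begin{proof}
Since $M_G(X)=\emptyset$, the space $X$ is infinite, and by minimality it has no isolated points. So the orbit of any $x$ contains $n$ distinct points $g_1x,\dots,g_nx$ of $V$. Take for $U$ a small neighbourhood of $x$.
\end{proof}

\section{Graphs without short cycles}

\begin{df}
A \emph{labelling} is a finite set $\Lambda$ together with a map $\lambda\mapsto\gamma_\lambda\in G$. Let $\Gamma(\Lambda)$ be the bipartite multigraph with a left and a right copy of $G$ as vertices, and with one edge $(h,\lambda)$, for each $h\in G$ and $\lambda\in\Lambda$, joining the left vertex $h$ to the right vertex $\gamma_\lambda h$. The group $G$ acts on it by right translation. Two parallel edges count as a cycle of length two.

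Let $Z$ be a $G$-space and let $E=(E_\lambda)_{\lambda\in\Lambda}$ be a family of closed subsets of $Z$. For $z\in Z$, let $\Gamma_z(E)$ be the subgraph formed by the edges $(h,\lambda)$ with $hz\in E_\lambda$. Put
$$d_E=\sum_{\lambda}1_{E_\lambda}.$$
We say that $E$ has \emph{girth greater than} $r$ if no $\Gamma_z(E)$ contains a cycle of length at most $r$. We say that $E$ is \emph{based in} $Q\subset Z$ if $E_\lambda\cup\gamma_\lambda E_\lambda\subset Q$ for all $\lambda$.
\end{df}

\begin{lem}\label{Lorient}
Let $G$ act amenably on $Z$ and let $\Lambda$ be a labelling. There is an integer $r(\Lambda)$ such that $d_E\prec 6Q$ whenever $E$ has girth greater than $r(\Lambda)$ and is based in an open set $Q$.
\end{lem}

\begin{proof}
Let $F=\{\gamma_\lambda:\lambda\in\Lambda\}$. Take $T$ and $m$ as in \ref{Dam} for $F$ and $\ep=1/|\Lambda|$. Put $W=T\cup FT\cup F^{-1}T$ and $r(\Lambda)=2|W|$.

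Let $\Gamma_z^W$ be the part of $\Gamma_z(E)$ spanned by the two copies of $W$. It is a forest. By rooting its components, we can assign each edge to one of its endpoints so that no vertex receives two edges. The sets $E_\lambda$ are closed, so $\Gamma_{z'}^W\subset\Gamma_z^W$ for $z'$ near $z$, and the same assignment works for $z'$. A partition of unity now gives continuous functions $\tau_{h,\lambda}:Z\to[0,1]$, defined when $h,\gamma_\lambda h\in W$, with the following property. For each $z$, the sum of $\tau_{h,\lambda}(z)$ over the edges of $\Gamma_z^W$ at any left vertex is at most $1$, and the sum of $1-\tau_{h,\lambda}(z)$ over the edges of $\Gamma_z^W$ at any right vertex is at most $1$.

Define
$$t_\lambda(z)=\sum_{h\in T}m_z(h)\,\tau_{h,\lambda}(h^{-1}z).$$
Averaging the bound at the left vertex $h$ of $\Gamma^W_{h^{-1}z}$ gives
\begin{equation}\label{Eleft}
\sum_{\lambda:\ z\in E_\lambda}t_\lambda(z)\le1.
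\end{equation}
Substituting $k=\gamma_\lambda h$ and using \ref{Dam}, we also have
$$1-t_\lambda(\gamma_\lambda^{-1}z)\le\ep+\sum_{k\in T}m_z(k)\bigl(1-\tau_{\gamma_\lambda^{-1}k,\lambda}(k^{-1}z)\bigr).$$
If $z\in\gamma_\lambda E_\lambda$, then $(\gamma_\lambda^{-1}k,\lambda)$ is an edge of $\Gamma^W_{k^{-1}z}$ at the right vertex $k$. Hence
\begin{equation}\label{Eright}
\sum_{\lambda:\ z\in\gamma_\lambda E_\lambda}\bigl(1-t_\lambda(\gamma_\lambda^{-1}z)\bigr)\le|\Lambda|\ep+1=2.
\end{equation}

Let $E_\lambda'=E_\lambda\cap\{t_\lambda\ge1/2\}$ and $E_\lambda''=E_\lambda\cap\{t_\lambda\le1/2\}$. These closed sets cover $E_\lambda$. By (\ref{Eleft}) and (\ref{Eright}), $\sum_\lambda1_{E_\lambda'}\le2Q$ and $\sum_\lambda1_{\gamma_\lambda E_\lambda''}\le4Q$. Now apply Lemma \ref{Lbasic}(2).
\end{proof}

\begin{NN}\label{Setup}
Until Theorem \ref{Tprod}, $Y$ is a totally disconnected $G$-space and $Q\subset Y$ is a clopen set with $GQ=Y$. Choose a finite set $L\subset G$ and a locally constant map $\ell:Y\to L$ with $\ell(y)y\in Q$ for all $y$. Then $\nu(Q)\ge1/|L|$ for every $\nu\in M_G(Y)$. Put
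$$a=\sum_{g\in L}1_{g\ell^{-1}(g)}.$$
Then $1\prec a$ and $a\le|L|\,1_Q$.

For locally constant functions $u,v:Y\to[0,\infty)$, write $u\lesssim v$ if there are finitely many locally constant functions $\phi_g\ge0$ with
$$\sum_g\phi_g=u\qquad\text{and}\qquad\sum_g\phi_g\circ g^{-1}\le v.$$
This relation is additive and positively homogeneous. It is also transitive. Indeed, if $(\psi_h)$ implements $v\lesssim w$, move the amount $\phi_g(y)\psi_h(gy)/v(gy)$ from $y$ to $hgy$, reading $0/0$ as $0$. Note that $1\lesssim a\lesssim1$.
\end{NN}

\begin{lem}\label{Lfrac}
Let $b\ge1_Q$ be locally constant, and suppose that $\int b\,d\nu>1$ for all $\nu\in M_G(Y)$. Then $a\lesssim2b$.
\end{lem}

\begin{proof}
Let $N\subset C(Y,\R)$ be the span of the functions $f-f\circ g^{-1}$ with $f$ locally constant and $g\in G$. If $b-1+N$ contained no strictly positive function, the Hahn--Banach theorem would give $\nu\in M_G(Y)$ with $\int b\,d\nu\le1$. So there are locally constant $f_i$ and $g_i\in G$ with
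$$1+\sum_if_i\circ g_i^{-1}\le b+\sum_if_i.$$
After adding constants we may assume that $f_i\ge0$. With $f=\sum_if_i$ we get $1+f\lesssim b+f$, and by induction $n+f\lesssim nb+f$ for all $n$. Moreover $f\lesssim\|f\|a\le\|f\|\,|L|\,b$. For $n\ge\|f\|\,|L|$ it follows that $n\lesssim2nb$. Thus $a\lesssim1\lesssim2b$.
\end{proof}

In the next lemma a finite subset $F\subset G$ is regarded as a labelling with $\gamma_g=g$. The action on $Y$ need not be free.

\begin{lem}\label{Lcycle}
Let $\phi_g\ge0$, $g\in F$, be locally constant functions whose supports are based in $Q$, and let $r\ge1$. Then there are locally constant functions $\psi_g\ge0$, $g\in F$, whose supports are based in $Q$ and have girth greater than $r$, such that
$$\sum_g\psi_g\ge\sum_g\phi_g-1_Q\qquad\text{and}\qquad\sum_g\psi_g\circ g^{-1}\le\sum_g\phi_g\circ g^{-1}+1_Q.$$
\end{lem}

\begin{proof}
Consider a walk $\sigma$ in $\Gamma(F)$ of even length $2k\le r$ that starts at one of the two vertices $e$. Let its edges be $(h_j,g_j)$, $1\le j\le2k$, and let its last vertex be $h$. Call a clopen set $O\subset Y$ \emph{admissible} for $\sigma$ if the sets $h_jO\times\{g_j\}$ are pairwise disjoint. There are countably many pairs $(\sigma,O)$ with $O$ admissible for $\sigma$. List them, and modify the functions $\phi_g$ once for each pair, as follows.

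At the $i$-th step, let $t_0(y)=\min_{j\text{ odd}}\phi_{g_j}(h_jy)$ if $y\in O$ and $\phi_{g_j}(h_jy)>0$ for all $j$. Let $t_0(y)=0$ otherwise. Choose $n\ge 1$ with $n\ge2^i\|t_0\|$ and put
$$t(y)=\frac1n\sum_{p=0}^{n-1}\ \min_{|q|\le p}t_0(h^qy).$$
Then $t$ is locally constant, $0\le t\le t_0$, and $t=t_0$ at the fixed points of $h$. Comparing the term $p$ at $hy$ with the term $p+1$ at $y$, and conversely, gives $\|t-t\circ h\|\le2^{-i}$.

For $y\in O$ and each $j$, add $(-1)^jt(y)$ to $\phi_{g_j}(h_jy)$. By admissibility no value is changed twice. The functions stay non-negative and locally constant, and their supports do not grow. The changes cancel at each interior vertex of $\sigma$. So one of the sums $\sum_g\phi_g$ and $\sum_g\phi_g\circ g^{-1}$ is unchanged, and the other changes by $t\circ h^{-1}-t$. This function vanishes off $Q$ and has norm at most $2^{-i}$. Consequently the two required inequalities hold at every stage. Furthermore, if $y\in O$ and $hy=y$, then from this step on $\phi_{g_j}(h_jy)=0$ for some $j$.

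Now let $\kappa$ be a cycle of $\Gamma(F)$ of length at most $r$, and let $y\in Y$. Take a shortest non-trivial subwalk of $\kappa$ whose end vertices $v$ and $v'$ lie on the same side and satisfy $vy=v'y$. The whole of $\kappa$ is one such subwalk. We claim that distinct edges $(h_1,g)$ and $(h_2,g)$ of this subwalk cannot have $h_1y=h_2y$. Such edges have no common vertex. Their left endpoints would take $y$ to the same point, and so would their right endpoints. One of these two pairs would bound a shorter subwalk, which is impossible.

Translate the subwalk by $v^{-1}$ to get a walk $\sigma$ as above. By the claim, $vy$ has a neighbourhood admissible for $\sigma$, and $vy$ is fixed by the last vertex of $\sigma$. So, from some step on, $\kappa$ is not contained in the graph of the supports at $y$.

The set of $y$ for which $\kappa$ is still contained in that graph after step $i$ is clopen and decreases with $i$. These sets have empty intersection, so one of them is empty. Up to translation there are only finitely many $\kappa$. Hence we may stop after finitely many steps.
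\end{proof}

The following lemma is where the non-amenability of $G$ is used.

\begin{lem}\label{Llarge}
Suppose that $G$ is non-amenable and acts freely on $Y$, or that $G$ contains a non-abelian free group. Then there is a labelling $\Lambda$ with the following property. For every $r\ge 1$ there is a family $E$ of clopen sets, based in $Q$ and of girth greater than $r$, such that
$$\int d_E\,d\nu\ge1\qquad\text{for all }\nu\in M_G(Y).$$
\end{lem}

\begin{proof}
Suppose first that the action on $Y$ is free. By Kesten's theorem \cite{Kes}, some finite symmetric subset of $G$ has averaging operator of norm less than $1$ on $\ell^2(G)$. Taking a power of this operator, we obtain a finite family $(s_i)_{i\in I}$ in $G$, with repetitions allowed, such that
$$\Bigl\|\sum_{i\in I}s_i\Bigr\|=\rho|I|\qquad\text{with}\qquad\rho\le\frac1{6|L|^2}.$$
Let $\Lambda=L\times I\times L$. For $\lambda=(g,i,g')$ put
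$$\gamma_\lambda=g's_ig^{-1},\qquad E^0_\lambda=g\{y:\ell(y)=g,\ \ell(s_iy)=g'\}.$$
Then $E^0$ is based in $Q$, and $\sum_\lambda\nu(E^0_\lambda)=|I|$ for $\nu\in M_G(Y)$. The adjacency operator of $\Gamma(\Lambda)$ has norm at most $N=|L|^2\rho|I|$, and $N\ge1$. Therefore an edge of $\Gamma(\Lambda)$ lies on at most $N^k$ cycles of length $k+1$.

Fix $r$. In what follows $\kappa$ runs over the cycles of $\Gamma(\Lambda)$ of length at most $r$. For locally constant functions $\xi_\lambda:Y\to[0,1]$ vanishing off $E_\lambda^0$, define
$$\Phi(\xi)(y)=\sum_\lambda\Bigl(\xi_\lambda(y)-\sum_{\kappa\ni(e,\lambda)}\ \prod_{(h,\mu)\in\kappa}\xi_\mu(hy)\Bigr).$$
Start with $\xi_\lambda=(3N)^{-1}1_{E_\lambda^0}$. The inner sum is then at most $\xi_\lambda(y)\sum_{k\ge1}3^{-k}=\xi_\lambda(y)/2$. So
\begin{equation}\label{Ephi}
\int\Phi(\xi)\,d\nu\ge\frac{|I|}{6N}=\frac1{6|L|^2\rho}\ge1\qquad\text{for all }\nu\in M_G(Y).
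\end{equation}

We now round $\xi$ to take the values $0$ and $1$ while keeping (\ref{Ephi}). By freeness, $Y$ has a finite partition into clopen sets $O$ with $h^{-1}O\cap h'^{-1}O=\emptyset$ whenever $h\ne h'$ are left vertices of a common $\kappa$. Fix such an $O$ and a label $\lambda$. Let $\xi'$ be obtained from $\xi$ by setting $\xi_\lambda=0$ on $O$. Each product in $\Phi(\xi)(y)$ has at most one factor $\xi_\lambda(hy)$ with $hy\in O$. Translating that factor to $h=e$ and using the invariance of $\nu$, we find
$$\int\Phi(\xi)\,d\nu=\int\Phi(\xi')\,d\nu+\int_O\xi_\lambda D\,d\nu,$$
where
$$D(y)=1-\sum_{\kappa\ni(e,\lambda)}|\kappa|\prod_{(h,\mu)\in\kappa\setminus\{(e,\lambda)\}}\xi'_\mu(hy).$$
The function $D$ is locally constant, and depends neither on $\nu$ nor on the values of $\xi_\lambda$ on $O$. Redefine $\xi_\lambda$ to be $1$ on $O\cap E_\lambda^0\cap\{D\ge0\}$ and $0$ on the rest of $O$. This does not decrease $\int\Phi(\xi)\,d\nu$ for any $\nu\in M_G(Y)$.

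After doing this for all pairs $(O,\lambda)$, we have $\xi_\lambda=1_{E^1_\lambda}$ for clopen sets $E_\lambda^1\subset E_\lambda^0$, and (\ref{Ephi}) still holds. Let $E_\lambda$ be the set of $y\in E^1_\lambda$ such that $(e,\lambda)$ lies on no cycle of $\Gamma_y(E^1)$ of length at most $r$. Then $E$ is a family of clopen sets of girth greater than $r$, and $d_E\ge\Phi(\xi)$. This proves the first case.

Suppose now that $G$ contains a non-abelian free group. Let $s_1,\dots,s_K$ be free generators of a subgroup, with $K=2|L|$. Put $I(y)=\{i:s_iy\in Q\}$. For $\lambda=(i,j)$ with $i<j$, let
$$\gamma_\lambda=s_is_j^{-1},\qquad E_\lambda=s_j\{y:j\in I(y),\ i=\min I(y)\}.$$
Then $E$ is based in $Q$, and for $\nu\in M_G(Y)$,
$$\int d_E\,d\nu\ge\int(|I(y)|-1)\,d\nu(y)=K\nu(Q)-1\ge1.$$
To see that $\Gamma_y(E)$ has no cycles, take two copies of $G$ and join $h$ in the first to $s_ih$ in the second whenever $i\in I(hy)$. This graph is a forest, because the $s_i$ are free. For each $h$ with $I(hy)\neq\emptyset$, contract the edge with $i=\min I(hy)$. The result is again a forest. Identifying the two sides of $\Gamma_y(E)$ maps it into this forest injectively on edges. So $\Gamma_y(E)$ is a forest.
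\end{proof}

\begin{thm}\label{Tprod}
Let a non-amenable group $G$ act minimally and amenably on $X$, and let $Y$ be a totally disconnected $G$-space. Suppose that

{\rm (i)} the action on $Y$ is free, or

{\rm (ii)} $G$ contains a non-abelian free group, and the action on $Y$ is minimal and topologically free.

Then $X\times Y\prec V\times Y$ for the diagonal action, for every non-empty open set $V\subset X$.
\end{thm}

\begin{proof}
By Lemma \ref{Lpack}, choose a non-empty open set $U$ with $352U\prec V$. Choose a finite set $L_0\subset G$ with $X=\bigcup_{g\in L_0}g^{-1}U$.

There is a clopen set $Q\subset Y$ with $GQ=Y$ whose translates $gQ$, $g\in L_0$, are disjoint. In case (ii), take a small neighbourhood of a point with trivial stabilizer. In case (i), cover $Y$ by clopen sets $O_1,\dots,O_k$, each with disjoint $L_0$-translates. Put $Q_1=O_1$ and $Q_{j+1}=Q_j\cup(O_{j+1}\setminus L_0^{-1}L_0Q_j)$, and take $Q=Q_k$. Moving $g^{-1}U\times Q$ by $g$, for $g\in L_0$, shows that
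\begin{equation}\label{EQ}
X\times Q\prec U\times Y.
\end{equation}

We use the notation of \ref{Setup} for this $Q$. Sets and functions on $Y$ are pulled back to $X\times Y$, on which $G$ acts amenably. All relations $\prec$ below are taken in $X\times Y$.

Take $\Lambda$ from Lemma \ref{Llarge}, and then $E$ for $r=r(\Lambda)$. By Lemma \ref{Lorient},
\begin{equation}\label{Ed}
d_E\prec6Q.
\end{equation}
The function $b=d_E+1_Q$ vanishes off $Q$ and satisfies the hypothesis of Lemma \ref{Lfrac}. Let $(\phi_g)_{g\in F}$ implement $a\lesssim2b$. The supports of the $\phi_g$ are based in $Q$. Apply Lemma \ref{Lcycle} with $r=r(F)$ to get $(\psi_g)$, and let $E'$ be the family of their supports. Then
$$a\le\sum_g\lfloor\psi_g\rfloor+d_{E'}+1_Q.$$
Moving the clopen sets $\{\psi_g\ge n\}$, $n\ge1$, by $g$ gives $\sum_g\lfloor\psi_g\rfloor\prec2b+1_Q$. By Lemma \ref{Lorient}, $d_{E'}\prec6Q$. Therefore $a\prec2b+8Q$.

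We finish with four applications of Lemma \ref{Lbasic}(3). Since $1\prec a$, we get $1\prec4b+16Q=4d_E+20Q$. By (\ref{Ed}), $1\prec88Q$. By (\ref{EQ}), $1\prec176(U\times Y)$. By the choice of $U$, $1\prec V\times Y$.
\end{proof}

\section{Colourings}

In this section a non-amenable group $G$ acts minimally and amenably on $X$.

\begin{df}\label{Dthin}
Let $s\in G\setminus\{e\}$. An \emph{$s$-colouring with wall $D$} consists of a closed set $D\subset X$ and a locally constant function $c$ on $X\setminus D$, with finite range, such that $c(sx)\ne c(x)$ whenever $x,sx\notin D$. The action is \emph{thinly free} if, for every $s\ne e$ and every non-empty open set $V$, there is an $s$-colouring whose wall satisfies $D\prec V$.
\end{df}

In this definition the number of colours may depend on $V$. The next lemma removes that dependence. Put $k_s=3$ if $s$ has infinite order, and $k_s=\max(3,q)$ if $s$ has finite order $q$.

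\begin{lem}\label{Lbounded}
If the action is thinly free, then for every $s\ne e$ and every non-empty open set $V$ there is an $s$-colouring with values in $\{0,\dots,k_s-1\}$ whose wall satisfies $D'\prec V$.
\end{lem}

\begin{proof}
Suppose that $s$ has finite order $q$. Choose $U$ with $2qU\prec V$, and an integer-valued $s$-colouring $c$ with wall $D\prec U$. The set $D'=\bigcup_js^jD$ satisfies $D'\prec qU$, so $D'\prec V$. For $x\notin D'$, the sequence $(c(s^jx))_j$ has least period $q'$ with $2\le q'\le q$. Let $c'(x)$ be the least $j\ge0$ for which $(c(s^jx),\dots,c(s^{j+q-1}x))$ is lexicographically smallest. Then $0\le c'(x)<q'$ and $c'(sx)\equiv c'(x)-1\pmod{q'}$. So $c'$ is as required.

Suppose that $s$ has infinite order. Choose $U$ with $36U\prec V$, and an $s$-colouring $c$ with values in $\{1,\dots,n\}$ and wall $D\prec U$. There is an open set $O\supset D$ with $O\prec U$. Let $w:X\to[0,1]$ be continuous, equal to $1$ on $D$, and supported in $O$. Put
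$$w'=\max(w\circ s^{-1},w,w\circ s),\qquad P=\operatorname{supp}w'\subset O':=s^{-1}O\cup O\cup sO.$$
Let $u(x)=1-w'(x)$ if $w'(x)<1$ and $c(x)>\max(c(s^{-1}x),c(sx))$, and let $u(x)=0$ otherwise. The function $u$ is continuous. Put $f=\max(w,u)$. It has two properties.

(a) If $x\notin P$, then $f(x)\in\{0,1\}$, and $f(x)=1$ implies $f(s^{-1}x)=0$.

(b) Among any $2n+1$ consecutive points of an $s$-orbit, there is one with $f\ge1/2$.

Property (a) is immediate. For (b), suppose that $w<1/2$ at all these points. Then they are coloured, and neighbours have different colours. A sequence in $\{1,\dots,n\}$ which strictly decreases and then strictly increases has at most $2n-1$ terms. So there is an interior strict local maximum $x$, and $u(x)>1/2$.

Fix numbers $1/2>\theta_0>\theta_1>\dots>\theta_{2n}>0$. By (b) we may define
$$j(x)=\min\{j\in\{0,\dots,2n\}:f(s^{-j}x)>\theta_j\}.$$
Put
$$D_j=\{x:\theta_j\le f(s^{-j}x)\le\theta_{j-1}\}\quad(1\le j\le2n),\qquad D'=P\cup\bigcup_jD_j.$$
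By (a) the sets $s^{-j}D_j$ lie in $P$, and each point belongs to at most two of them. So $D'\prec3O'$. Since $O'\prec3U$, Lemma \ref{Lbasic}(3) gives $D'\prec18U$, and then $D'\prec V$.

Off $D'$ no number $f(s^{-j}x)$ equals $\theta_j$, so $j(x)$ is locally constant there. Define $c'(x)=2$ if $j(x)=0$, and $c'(x)=j(x)\bmod2$ otherwise. Let $x,sx\notin D'$. If $j(sx)=0$, then $f(x)=0$ by (a), so $j(x)\ne0$. If $j(sx)=j\ge1$, then $f(s^{-(j-1)}x)>\theta_j$. As $sx\notin D_j$, this value exceeds $\theta_{j-1}$, so $j(x)\le j-1$. Since the thresholds decrease, we also have $j(sx)\le j(x)+1$. Thus $j(sx)=j(x)+1$. In both cases $c'(sx)\ne c'(x)$.
\end{proof}

\begin{prop}\label{Pfd}
If the action has a free factor of finite covering dimension, then it is thinly free.
\end{prop}

\begin{proof}
Let $\pi:X\to X_0$ be the factor map and let $d=\dim X_0$. We use \cite[Theorem 3.8]{Sz}: for a free action on a compact metric space of dimension $d$, there is a base of open sets $B$ such that any $d+1$ translates of $\partial B$ by distinct group elements have empty intersection.

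Given $s\ne e$, cover $X_0$ by such sets $B_1,\dots,B_k$ with $sB_i\cap B_i=\emptyset$. Let $D=\pi^{-1}(\bigcup_i\partial B_i)$, and for $x\notin D$ let $c(x)$ be the least $i$ with $\pi(x)\in B_i$. This is an $s$-colouring with wall $D$. Each point of $X$ lies in $gD$ for at most $kd$ elements $g$.

Given $V$, choose $U$ with $2(kd+1)U\prec V$. By minimality, $D$ is the union of finitely many closed sets $C_g\subset D\cap g^{-1}U$, indexed by distinct $g\in G$. Then $\sum_g1_{gC_g}\le(kd+1)U$. By Lemma \ref{Lbasic}, $D\prec V$.
\end{proof}

\begin{prop}\label{Pa11}
If every almost one-to-one factor of the action is free, then the action is thinly free.
\end{prop}

\begin{proof}
Fix $s\ne e$ and a non-empty open set $V$. Choose a continuous function $w:X\to[0,1]$ which vanishes off $V$ and takes the value $1$ at exactly one point $x_0$. The map $x\mapsto(w(gx))_{g\in G}$ is a factor map onto a subsystem of the shift on $[0,1]^G$. The fibre containing $x_0$ is a single point, so this factor is free. By compactness, there are a finite set $F\subset G$ and $\dt>0$ with
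$$\max_{g\in F}|w(gx)-w(gsx)|>\dt\qquad\text{for all }x\in X.$$

Choose pairwise disjoint finite sets $T_g\subset(0,1)$, $g\in F$, such that every component of $[0,1]\setminus T_g$ has length less than $\dt$. Put
$$D=\bigcup_{g\in F}g^{-1}w^{-1}(T_g).$$
The sets $w^{-1}(T_g)$ are disjoint closed subsets of $V$, so $D\prec V$. For $x\notin D$, let $c(x)$ be the tuple, indexed by $g\in F$, of the components of $[0,1]\setminus T_g$ that contain $w(gx)$. This is an $s$-colouring with wall $D$.
\end{proof}

\section{The main results}

{\bf The proof of Theorem \ref{MTB}}:

If the action has dynamical comparison, then it is thinly free, since one may take $D=X$.

Conversely, suppose that the action is thinly free. For $s\ne e$, let
$$Y_s=\{y\in\{0,\dots,k_s-1\}^G:\ y(sg)\ne y(g)\text{ for all }g\in G\},$$
with the action $(hy)(g)=y(gh)$. The graph on $G$ joining $g$ to $sg$ has degree at most two, and $k_s\ge3$. So every proper colouring of a subset of this graph by $\{0,\dots,k_s-1\}$ extends to an element of $Y_s$. In particular $Y_s\ne\emptyset$. Let $Y=\prod_{s\ne e}Y_s$. It is totally disconnected, and the action on it is free because $(sy)_s(e)=y_s(s)\ne y_s(e)$.

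Let $V$ be a non-empty open set. It contains disjoint non-empty open sets $V_1$ and $V_2$. By Theorem \ref{Tprod}, there are open sets $N_1,\dots,N_k$ covering $X\times Y$ and elements $g_i\in G$ such that the sets $g_iN_i$ are disjoint subsets of $V_1\times Y$. By compactness we may assume that each $N_i$ is a finite union of products of an open set with a cylinder set. Then there are non-empty finite sets $\Sigma\subset G\setminus\{e\}$ and $F\subset G$ such that membership of $(x,y)$ in $N_i$ depends only on $x$ and on the coordinates $y_s(g)$ with $s\in\Sigma$ and $g\in F$.

Choose $U$ with $2|\Sigma||F|\,U\prec V_2$. By Lemma \ref{Lbounded}, for each $s\in\Sigma$ there is an $s$-colouring $c_s$ with values in $\{0,\dots,k_s-1\}$ and wall $D_s\prec U$. Put
$$D=\bigcup_{s\in\Sigma,\ g\in F}g^{-1}D_s.$$
Then $D\prec|\Sigma||F|\,U$, and so $D\prec V_2$.

For $x\in X$, let
$$Y(x)=\{y\in Y:\ y_s(g)=c_s(gx)\text{ whenever }s\in\Sigma\text{ and }gx\notin D_s\}.$$
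By the extension property above, $Y(x)\ne\emptyset$. Also $Y(hx)=hY(x)$ for all $h\in G$. If $x\notin D$, the coordinates indexed by $\Sigma\times F$ are the same for all $y\in Y(x)$, and they are locally constant in $x$. Hence the sets
$$O_i=\{x\in X\setminus D:\ \{x\}\times Y(x)\subset N_i\}$$
are open and cover $X\setminus D$. If $v\in g_iO_i$, then the non-empty set $\{v\}\times Y(v)$ is contained in $g_iN_i$. It follows that the sets $g_iO_i$ are disjoint subsets of $V_1$. Thus $X\setminus D\prec V_1$. Together with $D\prec V_2$, this gives $X\prec V$. \qed

\vspace{0.15in}

{\bf The proof of Theorem \ref{MTA}}:

In cases (1) and (2), the action is thinly free by Propositions \ref{Pfd} and \ref{Pa11}. So it has dynamical comparison by Theorem \ref{MTB}. In case (3), let $\pi:X\to Y$ be the factor map. Theorem \ref{Tprod}(ii) gives $X\times Y\prec V\times Y$ for every non-empty open $V$. Restricting to the graph of $\pi$, which is a closed invariant copy of $X$, we obtain $X\prec V$.

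In each case the action on $X$ has a point with trivial stabilizer, so it is topologically free. A minimal, topologically free action with dynamical comparison and no invariant probability measure has a simple and purely infinite reduced crossed product \cite[Theorem 1.1]{Ma}. Because the action is amenable, the full and reduced crossed products coincide and are nuclear \cite[Theorem 4.3.4]{BO}, and they satisfy the UCT \cite{Tu}. So $C(X)\rtimes G$ is a unital Kirchberg algebra in the UCT class. By the Kirchberg--Phillips theorem \cite{Ki,Ph}, such algebras are classified by their $K$-groups and the class of the unit. \qed

\vspace{0.15in}

{\bf The proof of Corollary \ref{MCC}}:

A minimal subsystem of $X_1\times X_2$ is amenable. Its projection to $X_2$ is a free factor of finite covering dimension. So Theorem \ref{MTA}(1) applies. \qed

\begin{rem}
Condition (2) of Theorem \ref{MTA} holds whenever no pair $(x,sx)$ with $s\ne e$ is proximal, that is, whenever $\inf_g\operatorname{dist}(gx,gsx)>0$ for all $x$ and all $s\neq e$. Indeed, two points in one fibre of an almost one-to-one factor map between minimal systems are proximal, as one sees by translating that fibre towards a fibre which is a single point. In particular, the theorem applies to every minimal amenable extension of a free distal action, whatever the dimension of the latter.
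\end{rem}

\end{document}
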